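\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cp}{\overline{\mathbb{C}}_+}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Converse of the Generalized Unitarity Relation for Linear Scattering Systems in Odd Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

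\begin{abstract}
We prove that in any odd dimension the generalized unitarity relation, a causality bound, and a Levinson-type inequality are necessary and sufficient for a function to be the scattering matrix of a bounded finite-range potential, which may be nonlocal, non-Hermitian, and nonreciprocal. If only the inequality fails, its defect is the least number of internal levels that the scatterer must have.
\end{abstract}

\section{Introduction}

When the potential in the Schr\"odinger equation
\be
-\psi''(x)+v(x)\psi(x)=k^2\psi(x)
\label{sch}
\ee
is real, current conservation ties the left/right reflection and transmission amplitudes together:
\be
|R^{l/r}(k)|^2+|T^{l/r}(k)|^2=1.
\ee
Gain and loss destroy this identity. Substitutes for it were found for $\cP\cT$-symmetric potentials in Refs.~\cite{ge,most14}. Mostafazadeh \cite{source} then dispensed with symmetry and locality, and obtained the generalized unitarity relation
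\be
T^{l/r}(-k)T^{r/l}(k)+R^{l/r}(-k)R^{l/r}(k)=1
\label{gur-1d}
\ee
for linear systems with an invertible transfer matrix, at wavenumbers where there is no coherent perfect absorption. His formulas for the amplitudes at $-k$ amount to the matrix equation
\be
\cP\,\bS(-k)\,\cP\,\bS(k)=1,
\label{gur}
\ee
whose diagonal part is (\ref{gur-1d}). Here
\be
\bS=\left[\begin{array}{cc}T^l&R^r\\R^l&T^r\end{array}\right],\qquad
\cP=\left[\begin{array}{cc}0&1\\1&0\end{array}\right].
\label{S-1d}
\ee

Identities of this kind have been studied for nonlocal potentials and point interactions \cite{muga,review,simon}, and recently in a biorthogonal form for non-Hermitian dimers \cite{ryu}. Higher-dimensional versions of (\ref{gur}) are familiar in the theory of resonances \cite{dz,ch}. Two other types of constraint on $\bS$ are classical. A finite range limits its growth in the upper half-plane \cite{vankampen}. Levinson's theorem, which has versions for nonlocal potentials \cite{martin}, relates its phase to the bound states. All of these are necessary conditions. They leave open whether there are further universal constraints.

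Sufficient conditions are known for special families of interactions. These include real local potentials on the line and half-line \cite{cs}, their Hermitian matrix analogs \cite{aw}, and complex local potentials on the half-line \cite{lyantse}. The results closest to ours are Korotyaev's characterization for real local potentials of compact support in one dimension \cite{korotyaev}, and the solution of the inverse problem for Hermitian separable potentials on the half-line \cite{cs,zolotarev}. The latter does not control the range, and neither do the existence theorems of abstract scattering theory \cite{bw}. We know of no characterization for the class of all bounded finite-range interactions, even in one dimension.\footnote{The interaction is meant to be independent of energy. Otherwise any transfer matrix could be imposed as a matching condition.}

In this article we give such a characterization in every odd dimension. In one dimension it reads as follows. Let $v$ in (\ref{sch}) stand for an arbitrary bounded operator acting within a finite interval. A matrix function $\bS$ is the scattering matrix of some such $v$ if and only if it is meromorphic, fulfills (\ref{gur}), and for some $a>0$ satisfies
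\begin{align}
&\|\bS(k)-1\|\leq C|k|^{-1}e^{2a\IM k}\quad\mbox{for $\IM k\geq0$ and large $|k|$},
\label{causal-1d}\\
&w+2p_++p_0\leq1.
\label{lev-1d}
\end{align}
Here $w$ is the winding number of $\det\bS$, while $p_+$ and $p_0$ count the poles of $(\bS+\cP)/k$ above and on the real axis. The interval can be taken to be $(-c,c)$ for any $c>a$. The general theorem is stated at the end of Sec.~\ref{sec3}. Its new content is the sufficiency of the conditions, together with the optimal range and the least number of internal levels.

The proof puts the data in a closed cavity, as in L\"uscher's finite-volume method \cite{luscher}. It removes their energy dependence by means of operator roots \cite{markus,motovilov}, and ends with a similarity transformation of the kind used for equivalent Hamiltonians \cite{ekstein}. These steps work for bounded interactions because we choose a cavity whose spectral gaps grow without bound.

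\section{Finite-range scattering systems in odd dimensions}

Let $d$ be odd, and let $B_r$ be the open ball of radius $r$ about the origin of $\R^d$. By a system of range $c$ with $m$ internal levels we mean a Hamiltonian
\be
H=(-\Delta\oplus0)+V\quad\mbox{acting in}\quad L^2(\R^d)\oplus\C^m,
\ee
where $V$ is any bounded operator on $L^2(B_c)\oplus\C^m$, extended by zero. For $m=0$ we call $V$ a potential. Bounded local potentials and square-integrable nonlocal kernels are examples. We impose no symmetry and do not require a transfer matrix to exist.

We write $E:=k^2$, and $\Cp$ for the closed upper half-plane. The letter $C$ denotes constants that are independent of $k$ and of the index $n$ used later. The superscript $\tp$ is the transpose with respect to the bilinear pairing $\int uv$. Meromorphic operator functions are always required to have principal parts of finite rank.

Let $Y_\alpha$ be a real orthonormal basis of spherical harmonics, with degrees $\ell_\alpha$. For $d=1$ these are the even and the odd function on $\{\pm1\}$, with $\ell_\alpha=0,1$. Put
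\[
j_\alpha(z):=z^{1-\frac d2}J_{\ell_\alpha+\frac d2-1}(z),\qquad
h_\alpha(z):=z^{1-\frac d2}H^{(1)}_{\ell_\alpha+\frac d2-1}(z),\qquad
\eta:=i\pi k^{d-2}.
\]
The function $h_\alpha(z)$ is $e^{iz}$ times a polynomial in $1/z$, and has no zeros in $\Cp$. For real $z$, the quantity $\frac\pi2|z|^{d-1}|h_\alpha(z)|^2$ is a polynomial in $z^{-2}$ with nonnegative coefficients and constant term $1$ \cite{nist}. The maximum principle therefore gives
\be
|h_\alpha(kr)/h_\alpha(kr')|\leq1\quad\mbox{for}\quad r\geq r'>0,\ k\in\Cp.
\label{mono}
\ee

The outgoing Green's operator $G(k)$ of $-\Delta-k^2$ has the kernel
\be
G(k;x,y)=\frac\eta2\sum_\alpha j_\alpha(kr_<)h_\alpha(kr_>)Y_\alpha(\hat x)Y_\alpha(\hat y),
\label{G}
\ee
where $r_<$ and $r_>$ are the smaller and larger of $|x|$ and $|y|$. Restricted to a ball, $G(k)$ is compact and entire, except for a simple pole of rank one at $k=0$ when $d=1$. It satisfies \cite[Chs.~2 and 3]{dz}
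\be
\|G(k)\|\leq C/|k|\quad\mbox{for}\quad\IM k\geq-1,\ |k|\geq1.
\label{G-bound}
\ee
Define $\cJ(k)Y_\alpha:=j_\alpha(k|x|)Y_\alpha(\hat x)$ and $\cP Y_\alpha:=(-1)^{\ell_\alpha}Y_\alpha$. The function $j_\alpha$ has parity $(-1)^{\ell_\alpha}$, and $h_\alpha-j_\alpha$ has the opposite parity. Hence
\be
\cJ(-k)=\cJ(k)\cP,\qquad G(k)-G(-k)=\eta\,\cJ(k)\cJ(k)^\tp.
\label{jump}
\ee

Multiple scattering is described by the operation $t\langle Q\rangle:=t(1+Qt)^{-1}=(1+tQ)^{-1}t$. Whenever the inverses exist, it obeys
\be
t\langle Q_1\rangle\langle Q_2\rangle=t\langle Q_1+Q_2\rangle.
\label{comp}
\ee
On $L^2(B_c)\oplus\C^m$ let
\be
\cG(k):=G(k)\oplus(-k^{-2}),\qquad\cA(k):=1+V\cG(k).
\ee
By (\ref{G-bound}), $\cA\to1$ as $k\to\infty$ in $\Cp$. The meromorphic Fredholm theorem \cite[App.~C]{dz} then shows that $\cA^{-1}$ is meromorphic in $\C$. The transition operator $t_V(k)$ is the block of $\cA^{-1}V$ that acts in $L^2(B_c)$. Eliminating the levels, we can write it in terms of the blocks of $V$ as
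\be
t_V(k)=v_E\langle G(k)\rangle,\qquad v_E:=V_{11}-V_{12}(V_{22}-E)^{-1}V_{21}.
\label{tV}
\ee

We say that an operator $t$ on $L^2(B_r)$ \emph{represents} the matrix $\bS$ at $k\neq0$ if
\be
\bS=1-\eta\,\cJ(k)^\tp t\,\cJ(k).
\label{rep}
\ee
The scattering matrix $\bS(k)$ of the system is the one represented by $t_V(k)$. For $d=1$, the operators $\bS$ and $\cP$ take the form (\ref{S-1d}) in the basis $(Y_0\pm iY_1)/\sqrt2$. By (\ref{G}), Eq.~(\ref{rep}) is equivalent to
\be
-(GtG)(x,y)=\frac\eta4\sum_{\alpha,\beta}h_\alpha(k|x|)Y_\alpha(\hat x)\,(S_{\alpha\beta}-\delta_{\alpha\beta})\,h_\beta(k|y|)Y_\beta(\hat y)\quad\mbox{for }|x|,|y|>r.
\label{ext}
\ee

We shall use two rules for such operators.
\begin{itemize}
\item[(i)] If $t$ represents $\bS$ at $k$, then $t\langle G(-k)-G(k)\rangle$, when it exists, represents $\cP\bS^{-1}\cP$ at $-k$.
\item[(ii)] Let $t$ and $t'$ represent the same matrix at $k$. Suppose that $Q$ and $Q^\tp$ map $L^2(B_r)$ into solutions of $(\Delta+k^2)u=0$, and that $\|Qt\|,\|Qt'\|<1$. Then $t\langle Q\rangle$ and $t'\langle Q\rangle$ also represent the same matrix.
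\end{itemize}
For (i), put $\Sigma:=\cJ^\tp t\cJ$. By (\ref{jump}), the matrix represented at $-k$ is $\cP[1+\eta\Sigma(1-\eta\Sigma)^{-1}]\cP=\cP\bS^{-1}\cP$. For (ii), note that the functions $\cJ Y_\alpha$ form an orthogonal basis of the square-integrable solutions of the Helmholtz equation in $B_r$. Thus $t$ and $t'$ represent the same matrix exactly when $\int u_1(t-t')u_2=0$ for all such solutions $u_1,u_2$. In each term of the Neumann series for $\cJ^\tp t\langle Q\rangle\cJ$, every factor $t$ stands between two solutions, so it can be replaced by $t'$.

\section{Generalized unitarity, causality, and Levinson inequality}
\label{sec3}

Since $v_E$ is even in $k$, Eqs.~(\ref{comp}) and (\ref{tV}) give $t_V(-k)=t_V(k)\langle G(-k)-G(k)\rangle$. By rule (i), the generalized unitarity relation (\ref{gur}) holds for every system, as an identity between meromorphic functions.

To obtain a second condition, we normalize the scattering matrix on a sphere of radius $a$:
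\be
\tau_{\alpha\beta}(k):=\frac\eta4\,h_\alpha(ka)\,[S_{\alpha\beta}(k)-\delta_{\alpha\beta}]\,h_\beta(ka).
\label{tau}
\ee
We call $\bS$ \emph{causal at radius $a$} if $\tau(k)$ is a bounded operator that is meromorphic in a neighborhood of $\Cp$, and
\be
\|\tau(k)\|\leq C|k|^{-2}\quad\mbox{for $k\in\Cp$ and large $|k|$}.
\label{causal}
\ee
For $d=1$ this bound is (\ref{causal-1d}).

Every system of range $c<a$ is causal at radius $a$. Indeed, let $\gamma$ denote restriction to the sphere $|x|=a$. Then (\ref{ext}) gives $\tau=-\gamma G\,t_V(\gamma G)^\tp$, and $t_V$ is uniformly bounded for large $k\in\Cp$. For $f\in L^2(B_c)$, inequality (\ref{mono}) bounds $\|\gamma Gf\|$ by the angular $L^2$ norm of $Gf$ at each radius between $c$ and $a$. Averaging over these radii and using (\ref{G-bound}), we find $\|\gamma G\|\leq C/|k|$, which proves (\ref{causal}).

The third condition involves a winding number and a count of poles. Consider a continuous family of invertible operators of the form $1+{}$compact, along a path that is closed or at whose ends the family tends to $1$. Its winding number is that of the determinant of any sufficiently large finite truncation. It is invariant under homotopy and additive under products.

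Suppose that $\bS$ is causal and satisfies (\ref{gur}) on the real axis. The properties of $h_\alpha$ show that $\bS-1$ is compact, and is $O(1/k)$ for real $k$. Let $\cC$ be the real axis, traversed from left to right, with small detours above $0$ and above the finitely many real poles of $\bS^{\pm1}$. We denote the winding number of $\bS$ along $\cC$ by $w$.

The multiplicity of a pole of a matrix function is the highest order of that pole among the finite minors. It does not change if we add a holomorphic matrix, or multiply rows and columns by nonvanishing holomorphic functions. For $k_0\in\Cp$, let $p(k_0)$ be the multiplicity at $k_0$ of
\be
\Gamma_{\alpha\beta}:=\tau_{\alpha\beta}+\frac\eta2\,j_\alpha(ka)h_\alpha(ka)\,\delta_{\alpha\beta},
\ee
which is the full Green's function on the sphere. This number does not depend on $a$. For $k_0\neq0$ it is the multiplicity of the pole of $\bS$. For $k_0=0$ it is that of $(\bS+\cP)/k$ if $d=1$, and that of $k^{2-d-\ell_\alpha-\ell_\beta}(S_{\alpha\beta}-\delta_{\alpha\beta})$ if $d\geq3$. Let $p_+$ and $p_0$ be the sums of $p(k_0)$ over $\IM k_0>0$ and $\IM k_0=0$, and define
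\be
\mu(\bS):=\tfrac12\,(w+2p_++p_0-\delta_{d1}).
\label{mu}
\ee

We now relate $\mu(\bS)$ to the number of levels. Fix $k_0\in\Cp$. If $k_0\neq0$, put $V_1:=0$. If $k_0=0$, put $V_1:=\delta_{d1}\,\varphi\varphi^\tp\oplus1$, where $\varphi$ is the characteristic function of $B_c$. In both cases $\cG_1:=\cG(1+V_1\cG)^{-1}$ is symmetric and holomorphic at $k_0$. For $k_0=0$ this holds because $\cG_1=(1-k^2)^{-1}$ on the levels, and because for $d=1$ the poles cancel in $G-G\varphi\varphi^\tp G/(1+\varphi^\tp G\varphi)$. We have
\be
\cA=\cA_1(1+V_1\cG),\qquad\cA_1:=1+(V-V_1)\cG_1.
\label{A1}
\ee
The local factorization theorem of Gohberg and Sigal \cite{gs} gives
\[
\cA_1(k)^{-1}=\sum_{j=1}^s(k-k_0)^{-\nu_j}f_j(k)g_j(k)^\tp+\mbox{holomorphic}.
\]
Here $f_j$ and $g_j$ are holomorphic, and their values at $k_0$ are bases of the kernels of $\cA_1(k_0)$ and $\cA_1(k_0)^\tp$. The sum $\nu(k_0):=\sum_j\nu_j$ is the winding number of $\cA_1$ around $k_0$. The full Green's operator is $\cG_1-\cG_1\cA_1^{-1}(V-V_1)\cG_1$, so that
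\[
\Gamma=-\sum_{j=1}^s(k-k_0)^{-\nu_j}x_jy_j^\tp+\mbox{holomorphic},\qquad
x_j:=\gamma\cG_1f_j,\quad y_j:=\gamma\cG_1(V-V_1)^\tp g_j.
\]
A minor depends affinely on the coefficient of each rank-one term. Hence $p(k_0)\leq\nu(k_0)$. If the $x_j(k_0)$ are linearly independent, and so are the $y_j(k_0)$, then some $s\times s$ minor attains equality.

Call an eigenvector of $H$ or $H^\tp$ that vanishes outside $B_c$ a \emph{hidden state}. Suppose that the $x_j(k_0)$ are dependent. Then $\gamma\cG_1f=0$ for some nonzero $f\in\ker\cA_1(k_0)$, and $u:=\cG_1f$ is a nonzero solution of $Hu=k_0^2u$. For $r>c$ its partial waves obey $u_\alpha(r)=u_\alpha(a)h_\alpha(k_0r)/h_\alpha(k_0a)$, where the ratio is a limit if $k_0=0$. They therefore vanish, and $u$ is a hidden state. If the $y_j(k_0)$ are dependent, the same argument applies to $\cG_1(V-V_1)^\tp g$ and $H^\tp$. In the absence of hidden states we thus have $p(k_0)=\nu(k_0)$.

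Let $\nu_+$ and $\nu_0$ be the sums of $\nu(k_0)$ above and on the real axis. We add detours to $\cC$ at the real points where $\cA(\pm k)$ is not invertible, which does not change $w$. For $k_0=0$, the determinant of the last factor in (\ref{A1}) has a pole of order $2m+\delta_{d1}$. Closing the paths $\cC$ and $-\cC$ in the upper half-plane, we find that the winding numbers of $\cA(k)$ and $\cA(-k)$ along $\cC$ are $\nu_+$ and $-(\nu_++\nu_0-2m-\delta_{d1})$. Furthermore, (\ref{jump}) and (\ref{rep}) give
\[
\cA(-k)\cA(k)^{-1}=1-\eta\,(V\cJ)(\cJ^\tp\cA^{-1}),\qquad
\bS=1-\eta\,(\cJ^\tp\cA^{-1})(V\cJ).
\]
The factors in parentheses are compact, and $|\eta|\,\|\cJ\|^2\to0$ at the ends of $\cC$ by (\ref{G-bound}) and (\ref{jump}). Applying $\det(1+K_1K_2)=\det(1+K_2K_1)$ to finite-rank approximations, we see that the two families have the same winding number. Therefore $w=2m+\delta_{d1}-2\nu_+-\nu_0$, and
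\be
\mu(\bS)\leq m,\quad\mbox{with equality if there are no hidden states}.
\label{lev}
\ee
For $d=1$ and $m=0$ this is (\ref{lev-1d}).

We have proved the first half of our main result. The next two sections prove the second.

\medskip\noindent
\textbf{Theorem.} \emph{Let $d$ be odd, $a>0$, and $m\geq0$. The scattering matrix of every system of range $c<a$ with $m$ internal levels satisfies (\ref{gur}), is causal at radius $a$, and has $\mu(\bS)\leq m$. Conversely, suppose that $\bS$ is causal at radius $a$, satisfies (\ref{gur}) on the real axis away from its poles, and has $\mu(\bS)\leq m$. Then for every $c>a$ it is the scattering matrix of a system of range $c$ with $m$ internal levels.}

\medskip
In particular, the infimum of the possible ranges is the infimum of the radii at which $\bS$ is causal.

\section{Green's function of a closed cavity}

Let $\bS$ be causal at radius $a$ and satisfy (\ref{gur}) on the real axis. Choose radii $a<a_1<a_2<a_3<c<b$, and a unit of length in which $b=1/2$.

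We begin by finding an operator that represents $\bS(k)$. Let $\cO(k)$ map $Y_\alpha$ to the function $Y_\alpha(\hat x)h_\alpha(k|x|)/h_\alpha(ka)$ on the shell $a<|x|<b$. By (\ref{mono}) it is uniformly bounded in $\Cp$. It is holomorphic near $\Cp$, because each ratio of Hankel functions is, and because for large $\ell_\alpha$ the ratio is asymptotic to $(a/|x|)^{\ell_\alpha+d-2}$, locally uniformly in $k\in\C$. The operator $g:=\cO\tau\cO^\tp$ has the right-hand side of (\ref{ext}) as its kernel, and $\|g\|\leq C|k|^{-2}$ for large $k\in\Cp$.

Let $\chi$ be a smooth radial function that rises from $0$ to $1$ in a compact part of the shell, and put
\be
t:=-[\Delta,\chi]\,g\,[\Delta,\chi]^\tp.
\label{t}
\ee
For $u=h_\alpha(k|x|)Y_\alpha$ we have $G[\Delta,\chi]u=-\chi u$. Hence $-GtG=\chi g\chi$, and $t$ represents $\bS(k)$. The kernel of $g$ solves the Helmholtz equation in both variables. For $|k|\geq1$, interior elliptic estimates bound the $H^s$ norm of such a solution on a smaller shell by $C|k|^s$ times its $L^2$ norm. On solutions, $(\Delta+k^2)[\Delta,\chi]$ acts as the second-order operator $[\Delta,[\Delta,\chi]]$. It follows that $t$ has a smooth compactly supported kernel, and that for large $|k|$
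\be
\|t\|\leq C,\qquad\|(\Delta+k^2)t\|+\|t(\Delta+k^2)\|\leq C|k|.
\label{t-bound}
\ee

We need these bounds slightly below the real axis as well. First let $\chi$ rise between $a$ and $a_1$, and call the resulting operator $t_1$. For $-1\leq\IM k\leq0$ and large $|k|$, the operator $t_2(k):=t_1(-k)\langle G(k)-G(-k)\rangle$ is holomorphic and uniformly bounded. By rule (i) and (\ref{gur}), it represents $\bS(k)$ when $k$ is real. On the shell $a_1<|x|<b$, the operator $-Gt_2G$ is therefore an analytic continuation of $g$, and it is $O(|k|^{-2})$. From now on $t(k)$ is given by (\ref{t}) with $\chi$ rising between $a_1$ and $a_2$. It is meromorphic near $\Cp$, represents $\bS(k)$ there, and obeys (\ref{t-bound}) for $\IM k\geq-1$ and large $|k|$.

Next we choose the cavity $\cM$. For $d=1$ it is a circle of length $2\pi$. For $d\geq3$ it is the $d$-sphere with the metric
\be
[1+f(\cos\vartheta)]^2d\vartheta^2+\sin^2\vartheta\,d\Omega_{d-1}^2,
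\ee
where $f:[-1,1]\to(-1,1)$ is smooth and odd, and $f(s)=s-1$ for $s\geq1/2$. In the coordinate $r=\sin\vartheta$, the cap $\vartheta\leq\pi/3$ is Euclidean, so $\cM$ contains $B_b$. Each geodesic lies in a totally geodesic two-sphere with a metric of the same form. This is a Zoll metric, and all geodesics are closed with least period $2\pi$ \cite[Ch.~4]{besse}. For manifolds with this property, the theorem of Weinstein and Colin de Verdi\`ere \cite{weinstein,cdv} provides constants $\sigma$ and $C_0$ such that the spectrum of $A:=-\Delta_\cM$ lies in the intervals
\be
[e_n-C_0,\,e_n+C_0],\qquad e_n:=(n+\sigma)^2,\quad n=0,1,2,\dots.
\ee
The same is evidently true for the circle.

Let $X:=L^2(\cM)$ and $\cR:=(A-E)^{-1}$. Let $\theta_r$ be multiplication by the characteristic function of $\cM\setminus B_r$. We fix a large integer $n_0$. For $n>n_0$, let $P_n$ be the spectral projection for the $n$th interval, and let $\D_n$ be the disk $|E-e_n|\leq n/2$. Put $P_{n_0}:=1-\sum_{n>n_0}P_n$. The spaces $X_n:=P_nX$ are finite-dimensional. For large $|E|$ outside the disks, $\|\cR\|\leq C|E|^{-1/2}$.

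If a scatterer with transition operator $t$ were placed in $\cM$, its Green's operator would be
\be
\cF(k):=\cR-\cR\,t\langle Q\rangle\,\cR,\qquad Q(k):=\cR-G(k)\ \mbox{ in }B_b.
\label{F}
\ee
We take this as a definition. By the meromorphic Fredholm theorem, $\cF$ is meromorphic near $\Cp$. For large $|E|$ outside the disks,
\be
\|\cF-\cR\|\leq C\|\cR\|^2.
\label{F-bound}
\ee

The generalized unitarity relation makes the exterior part of $\cF$ a function of energy. To prove this, take a large real $k$ with $k^2$ outside the disks. By (\ref{comp}),
\[
t(k)\langle Q(k)\rangle=t(k)\langle G(-k)-G(k)\rangle\langle Q(-k)\rangle.
\]
By rule (i) and (\ref{gur}), the operators $t(k)\langle G(-k)-G(k)\rangle$ and $t(-k)$ represent the same matrix at $-k$. Since $Q=Q^\tp$ maps into solutions of the Helmholtz equation, rule (ii) says the same of $t(k)\langle Q(k)\rangle$ and $t(-k)\langle Q(-k)\rangle$. The range of $\cR\theta_{a_2}$ consists of functions that solve this equation in $B_{a_2}$. Hence
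\be
\theta_{a_2}\cF(k)\theta_{a_2}=\theta_{a_2}\cF(-k)\theta_{a_2}.
\ee
This identity extends analytically along the real axis. Consequently $\theta_{a_2}\cF\theta_{a_2}$ is a meromorphic function of $E$ in the whole plane.

We now compute its principal part in $\D_n$. There we take $k=\sqrt E$ with positive real part, so that $|\IM k|<1$. Write $\cR=(A-E)^{-1}P_n+\cR_n$. In $\D_n$, the operator $\cR_n$ is holomorphic and $O(1/n)$. Thus $t_n:=t\langle\cR_n-G\rangle$ is holomorphic, and (\ref{t-bound}) gives
\be
\|t_n\|\leq C,\qquad\|(A-e_n)t_n\|+\|t_n(A-e_n)\|\leq Cn.
\label{tn}
\ee
Define $L_n(E):=A-E+P_nt_nP_n$ on $X_n$. By (\ref{comp}), $t\langle Q\rangle=t_n-t_nP_nL_n^{-1}P_nt_n$. Substitution in (\ref{F}) yields
\be
\cF=\cR_n-\cR_nt_n\cR_n+(1-\cR_nt_n)P_nL_n^{-1}P_n(1-t_n\cR_n).
\label{F-n}
\ee

Let $\oint$ abbreviate $(2\pi i)^{-1}\int_{\partial\D_n}dE$. For operators $Z$ on $X_n$, consider the map
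\[
Z\mapsto AP_n+\oint P_nt_nP_n(E-Z)^{-1}.
\]
For large $n$, it preserves the ball $\|Z-e_n\|\leq C_0+2\sup\|t_n\|$ and has Lipschitz constant $O(1/n)$ there. Its fixed point $Z_n$ satisfies
\be
\|Z_n-e_n\|\leq C,\qquad\oint L_n(E-Z_n)^{-1}=0.
\label{Zn}
\ee
If $\psi$ is holomorphic near $\D_n$, its Taylor expansion about $e_n$ shows that
\be
\Big[\psi(E)-\oint\psi\,(E-Z_n)^{-1}\Big](E-Z_n)^{-1}\quad\mbox{is holomorphic in }\D_n.
\label{divide}
\ee
The same holds with the order of all factors reversed. In particular, $W_n:=L_n\,(Z_n-E)^{-1}$ is holomorphic. We have $W_n=1+O(1/n)$ on $\partial\D_n$, and hence throughout $\D_n$.

Inserting $L_n^{-1}=(Z_n-E)^{-1}W_n^{-1}$ in (\ref{F-n}) and using (\ref{divide}) on both sides, we find that the principal part of $\cF$ in $\D_n$ is
\be
\Psi_n(Z_n-E)^{-1}\Phi_n,
\label{pp}
\ee
where
\[
\Psi_n:=\oint(1-\cR_nt_n)P_n(E-Z_n)^{-1},\qquad
\Phi_n:=\oint(E-Z_n)^{-1}W_n^{-1}P_n(1-t_n\cR_n).
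\]
The identities $(A-E)(1-\cR_nt_n)P_n=L_nP_n-t_nP_n$ and $P_n(1-t_n\cR_n)(A-E)=L_nP_n-P_nt_n$ imply
\be
\begin{aligned}
N_n&:=A\Psi_n-\Psi_nZ_n=-\oint t_nP_n(E-Z_n)^{-1},\\
N_n'&:=\Phi_nA-Z_n\Phi_n=-\oint(E-Z_n)^{-1}W_n^{-1}P_nt_n.
\end{aligned}
\label{N}
\ee
Thus $\theta_{a_2}N_n=0$ and $N_n'\theta_{a_2}=0$. On $\partial\D_n$, the operators $\cR_n$, $(E-Z_n)^{-1}$, and $W_n^{-1}-1$ are $O(1/n)$, while $(A-e_n)\cR_n$ is $O(1)$. Put $\Lambda:=(1+A)^{1/2}$. In view of (\ref{tn}), each of the four sequences
\[
K_n=\Psi_n-P_n,\qquad(\Phi_n-P_n)^\dagger,\qquad N_n\Lambda^{-1},\qquad N_n'^{\dagger}\Lambda^{-1}
\]
satisfies
\be
K_n=K_nP_n,\qquad n\|K_n\|+\|(A-e_n)K_n\|\leq C.
\label{Kn}
\ee

By (\ref{F-bound}), only finitely many poles of $\theta_{a_2}\cF\theta_{a_2}$ lie outside the disks. The sum of their principal parts is a rational function with finite-rank coefficients. It has a minimal realization of the form (\ref{pp}) on a finite-dimensional space \cite{bgk}, to which we give the index $n_0$. Minimality means that the ranges of the operators $Z_{n_0}^j\Phi_{n_0}$ span this space, and that the operators $\Psi_{n_0}Z_{n_0}^j$ have no common null vector. Since $\theta_{a_2}(A-E)\cF=\theta_{a_2}$ has no poles, we have
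\[
(-\Delta_\cM\Psi_{n_0}-\Psi_{n_0}Z_{n_0})(Z_{n_0}-E)^{-1}\Phi_{n_0}=0\quad\mbox{outside }\overline B_{a_2}.
\]
By minimality the first factor vanishes there. The transposed argument applies to $\Phi_{n_0}$. By elliptic regularity, the columns of $\Psi_{n_0}$ and the rows of $\Phi_{n_0}$ are smooth outside $\overline B_{a_2}$. We multiply them by a cutoff that rises from $0$ to $1$ between $a_2$ and $a_3$, and keep their names. They are now smooth on $\cM$.

Finally, we enlarge the realization by zero blocks, if necessary, so that its dimension is $\dim X_{n_0}+m'$ with $m'\geq0$. We identify its space with $X_{n_0}\oplus\C^{m'}$.

\section{Converse of the generalized unitarity relation}

We work in $X\oplus\C^{m'}$, with $A$, $\theta_r$, and all cutoff functions acting as zero on $\C^{m'}$. Define
\be
Z:=\bigoplus_{n\geq n_0}Z_n,\qquad\Psi:=\sum_{n\geq n_0}\Psi_n,\qquad\Phi:=\sum_{n\geq n_0}\Phi_n,
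\ee
where each $\Psi_n$ and $\Phi_n$ is extended by zero. By (\ref{Zn}), $Z-A$ is bounded.

To control the sums, let $K_n$ satisfy (\ref{Kn}). Take finitely many vectors $x_n\in X_n$ with $n>n_0$, and put $y_n:=(A-e_n)K_nx_n$. For $j\geq n_0$ and $j\neq n$ we have $\|(A-e_n)^{-1}P_j\|\leq C/|j^2-n^2|$, so that
\[
(j+n)\|P_jK_nx_n\|\leq C\,\|P_jy_n\|/|j-n|.
\]
The Cauchy--Schwarz inequality and the orthogonality of the $P_j$ now give
\be
\sum_j\Big[\sum_n(j+n)\|P_jK_nx_n\|\Big]^2\leq C\sum_n\|x_n\|^2+C\sum_{j,n}\|P_jy_n\|^2\leq C\sum_n\|x_n\|^2.
\label{sum}
\ee
Because $\|\Lambda P_j\|\leq Cj$, both $\sum\Lambda K_n$ and $\sum K_n\Lambda$ converge strongly to bounded operators.

Let $\fK$ be the class of operators $K$ for which $\Lambda K$, $K\Lambda$, and $[A,K]$ are bounded. Its members are compact and preserve the domain of $A$. It is closed under sums, products, and adjoints. It is also closed under multiplication on either side by a smooth function $\chi$, since $[A,\chi]$ has order one. It contains the finite-rank operators formed from vectors in the domain of $A$. Applying (\ref{sum}) to our four sequences, and recalling that $Z-A$ is bounded, we obtain
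\be
\Psi-1\in\fK,\qquad\Phi-1\in\fK,\qquad\theta(A\Psi-\Psi Z)=0,\qquad(\Phi A-Z\Phi)\theta=0,
\label{inter}
\ee
where $\theta:=\theta_{a_3}$.

The functions $\theta\cF\theta$ and $\theta\Psi(Z-E)^{-1}\Phi\theta$ have the same principal parts. Both are $O(1/n)$ on the circles $|E|=(n+\sigma+\frac12)^2$. By the maximum principle,
\be
\theta\cF\theta=\theta\Psi(Z-E)^{-1}\Phi\theta.
\label{ML}
\ee
Multiplying by $-E$, letting $E\to-\infty$, and using (\ref{F-bound}), we arrive at the completeness relation
\be
\theta\Psi\Phi\theta=\theta.
\label{complete}
\ee

Our next task is to find an invertible operator $U$ such that
\be
U-1\in\fK,\qquad\theta_cU=\theta_c\Psi,\qquad U\Phi\theta_c=\theta_c.
\label{U}
\ee
Let $\chi$ rise from $0$ to $1$ between $a_3$ and $c$. Put $K:=\Psi\Phi-1$ and $U_1:=(1-K\chi)\Psi$. By (\ref{complete}), $\theta K\theta=0$. Therefore
\[
\theta U_1=\theta\Psi,\qquad U_1\Phi\theta_c=(1-K\chi)(1+K)\theta_c=\theta_c.
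\]
So $U_1$ satisfies (\ref{U}), but it may have a kernel.

As $U_1-1$ is compact, the kernel has a finite basis $u_1,\dots,u_s$, and the range is closed and has codimension $s$. The range contains that of $\theta_c$. By density, it has a complement spanned by vectors $\varphi_1,\dots,\varphi_s\in C_c^\infty(B_c)\oplus\C^{m'}$. Choose vectors $f_i$ in the domain of $A$ with $f_i^\dagger u_j=\delta_{ij}$, and set
\be
U:=U_1+\sum_{i=1}^s\varphi_if_i^\dagger(1-\Phi\chi\Psi).
\ee
The added term belongs to $\fK$ and is annihilated by $\theta_c$ on the left. Also $(1-\Phi\chi\Psi)\Phi\theta_c=0$ by (\ref{complete}). Thus $U$ satisfies (\ref{U}). If $Uu=0$, then $U_1u=0$ and $f_i^\dagger(1-\Phi\chi\Psi)u=0$ for all $i$. The first equation gives $\theta\Psi u=0$, so the others reduce to $f_i^\dagger u=0$. Hence $u=0$, and $U$ is invertible by the Fredholm alternative. It maps the domain of $A$ onto itself, because
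\[
(A+\lambda)U(A+\lambda)^{-1}=U+[A,U](A+\lambda)^{-1}
\]
is invertible for large $\lambda$.

The interaction we seek is
\be
V:=UZU^{-1}-A=\big(U(Z-A)-[A,U]\big)U^{-1}.
\label{V}
\ee
It is bounded and independent of energy. Since $A$ is local, (\ref{inter}) and (\ref{U}) give $\theta_cVU=\theta_c(\Psi Z-A\Psi)=0$. For smooth $f$ supported outside $\overline B_c$, they give $U^{-1}Vf=Z\Phi f-\Phi Af=0$. Therefore $\theta_cV=V\theta_c=0$. This means that $V$ acts in $L^2(B_c)\oplus\C^{m'}$, and so defines a system of range $c$ in $\R^d$.

To identify its scattering matrix, take $k$ far up the imaginary axis. By (\ref{comp}) and (\ref{tV}), the block of $(A+V-E)^{-1}$ that acts in $X$ is $\cR-\cR\,t_V\langle Q\rangle\cR$. By (\ref{ML}), (\ref{U}), and (\ref{V}), $\theta_c(A+V-E)^{-1}\theta_c=\theta_c\cF\theta_c$. Hence
\[
\theta_c\cR\,\big(t_V\langle Q\rangle-t\langle Q\rangle\big)\,\cR\theta_c=0.
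\]
Let $\zeta\in C_c^\infty(B_b)$ equal $1$ near $\overline B_c$. The function $f:=(A-E)\zeta\cJ Y_\alpha$ satisfies $\theta_cf=f$, and $\cR f=\cJ Y_\alpha$ in $B_c$. It follows that $t_V\langle Q\rangle$ and $t\langle Q\rangle$ represent the same matrix. By rule (ii), applied with $-Q$, so do $t_V$ and $t$. By analytic continuation, the scattering matrix of $V$ is $\bS(k)$ for all $k$.

It remains to reduce the number of levels. Suppose that $m'>0$ and that $H$ has a hidden eigenvector $u$ of unit norm. Let $\xi$ be the last basis vector of $\C^{m'}$. Choose a unitary operator $\Omega$ that maps $u$ to $\xi$ and fixes all vectors orthogonal to both. These two vectors lie in the domain of $H$ and vanish outside $B_c$. Hence $\Omega H\Omega^{-1}$ is again a system of range $c$. It has the same Green's function outside $B_c$, and so the same scattering matrix. Since $\xi$ is one of its eigenvectors, the amplitude of the last level does not enter the equations for the other components. We can delete this level without changing $\bS$. A hidden eigenvector of $H^\tp$ is treated by transposing before and after this step.

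We repeat the deletion until there are no levels or no hidden states left. By (\ref{lev}), the number of levels is then $\max\{0,\mu(\bS)\}\leq m$. Adding uncoupled levels brings it to $m$, and the theorem is proved.

\section{Reflection and transmission amplitudes in one dimension}

For the systems considered here, coherent perfect absorption is not a true exception to (\ref{gur-1d}). Suppose that $\bS$ is regular at $k_0$ and $\det\bS(k_0)=0$. Then (\ref{gur}) forces $\bS(-k)$ to have a pole at $k_0$, and the left-hand side of (\ref{gur-1d}) has a removable singularity with value $1$.

The Levinson inequality does not follow from the other two conditions. For a positive integer $q$, consider
\be
T^{l/r}=\frac{s(k)+1}2,\qquad R^{l/r}=\frac{s(k)-1}2,\qquad s(k):=\Big(\frac{k-i}{k+i}\Big)^q.
\ee
These amplitudes are unitary and reciprocal. They satisfy (\ref{gur}), and (\ref{causal-1d}) for every $a>0$. Here $w=q$ and $p_+=0$, while $p_0$ is $1$ for even $q$ and $0$ for odd $q$. Thus $\mu(\bS)=\lfloor q/2\rfloor$. For $q\geq2$ no bounded finite-range potential, local or not, has these amplitudes, and exactly $\lfloor q/2\rfloor$ levels are needed. For $q=1$ they belong to $v(x)=2\delta(x)$, which is therefore reproduced at all energies by bounded nonlocal potentials of arbitrarily small range.

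The theorem also shows that no universal relation can be confined to a bounded band of positive wavenumbers. Let $\mathbf n$ be a smooth $2\times2$ matrix function with compact support in $(0,2a)$, and put
\be
\bN(k):=1+\int_0^{2a}\mathbf n(x)e^{ikx}dx,\qquad\bS(k):=\cP\,\bN(-k)\,\cP\,\bN(k)^{-1}.
\ee
Then (\ref{gur}) and (\ref{causal-1d}) hold. Assume that $\det\bN(0)\neq0$, and let $\det\bN$ have $z_+$ zeros above the real axis and $z_0$ on it. The argument principle gives $w=-2z_+-z_0$. For $k_0\neq0$, the multiplicity $p(k_0)$ is at most the order of the zero of $\det\bN$ at $k_0$. The matrix $\bS(0)+\cP=\cP\bN(0)(\cP+1)\bN(0)^{-1}$ has rank one, so $p(0)=1$. Hence (\ref{lev-1d}) holds, and $\bS$ comes from a potential of any range $c>a$.

Now let $I\subset(0,\infty)$ be compact, and let $\bS_*$ be an arbitrary continuous matrix function on $I$. The functions $\bN$ are dense among the continuous matrix functions on $I\cup(-I)\cup\{0\}$. Indeed, a measure on this set that annihilates every $\bN-1$ has an entire Fourier transform that vanishes on $(0,2a)$, and so is zero. Choose $\bN$ close to $1$ on $I\cup\{0\}$, with $\bN(-k)$ close to $\cP\bS_*(k)\cP$ for $k\in I$. Then $\bS$ is uniformly close to $\bS_*$ on $I$. If $I$ is finite, the agreement can be made exact. Nonlocal potentials with particular asymmetric responses were designed in Ref.~\cite{ruschhaupt}. We see that every continuous response on a band can be approximated by potentials of arbitrarily small range.

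Our theorem does not cover even dimensions, where $\bS$ has a logarithmic branch point, or interactions of infinite range. Nor does it decide when $V$ can be chosen local. For bounded finite-range interactions in odd dimensions, it shows that every universal constraint on the scattering matrix is a consequence of (\ref{gur}), causality, and (\ref{lev}).

\begin{thebibliography}{99}

\bibitem{ge} L.~Ge, Y.~D.~Chong, and A.~D.~Stone, Conservation relations and anisotropic transmission resonances in one-dimensional $\cP\cT$-symmetric photonic heterostructures, Phys.\ Rev.~A {\bf 85}, 023802 (2012).

\bibitem{most14} A.~Mostafazadeh, Generalized unitarity and reciprocity relations for $\cP\cT$-symmetric scattering potentials, J.~Phys.~A {\bf 47}, 505303 (2014).

\bibitem{source} A.~Mostafazadeh, Generalized unitarity relation for linear scattering systems in one dimension, arXiv:1711.04003.

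\bibitem{muga} J.~G.~Muga, J.~P.~Palao, B.~Navarro, and I.~L.~Egusquiza, Complex absorbing potentials, Phys.\ Rep.\ {\bf 395}, 357 (2004).

\bibitem{review} A.~Mostafazadeh, Scattering theory and $\cP\cT$-symmetry, arXiv:1711.05450.

\bibitem{simon} M.~A.~Sim\'on, A.~Buend\'ia, A.~Kiely, A.~Mostafazadeh, and J.~G.~Muga, $S$-matrix pole symmetries for non-Hermitian scattering Hamiltonians, arXiv:1811.06270.

\bibitem{ryu} J.-W.~Ryu, H.~Schomerus, and H.~C.~Park, Biorthogonal scattering and generalized unitarity in non-Hermitian systems, arXiv:2602.06349.

\bibitem{dz} S.~Dyatlov and M.~Zworski, Mathematical Theory of Scattering Resonances, AMS, Providence, 2019.

\bibitem{ch} T.~J.~Christiansen and P.~D.~Hislop, Some remarks on resonances in even-dimensional Euclidean scattering, arXiv:1307.5822.

\bibitem{vankampen} N.~G.~van Kampen, $S$ matrix and causality condition. II. Nonrelativistic particles, Phys.\ Rev.\ {\bf 91}, 1267 (1953).

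\bibitem{martin} A.~Martin, On the validity of Levinson's theorem for non-local interactions, Nuovo Cimento {\bf 7}, 607 (1958).

\bibitem{cs} K.~Chadan and P.~C.~Sabatier, Inverse Problems in Quantum Scattering Theory, 2nd ed., Springer, New York, 1989.

\bibitem{aw} T.~Aktosun and R.~Weder, The inverse scattering problem for the matrix Schr\"odinger equation, arXiv:1708.03837.

\bibitem{lyantse} V.~E.~Lyantse, An analog of the inverse problem of scattering theory for a nonselfadjoint operator, Math.\ USSR Sbornik {\bf 1}, 485 (1967).

\bibitem{korotyaev} E.~Korotyaev, Inverse resonance scattering on the real line, Inverse Problems {\bf 21}, 325 (2005).

\bibitem{zolotarev} V.~A.~Zolotarev, Inverse scattering problem for operators with a finite dimensional non-local potential, arXiv:2312.14545.

\bibitem{bw} H.~Baumg\"artel and M.~Wollenberg, Mathematical Scattering Theory, Birkh\"auser, Basel, 1983.

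\bibitem{luscher} M.~L\"uscher, Two-particle states on a torus and their relation to the scattering matrix, Nucl.\ Phys.~B {\bf 354}, 531 (1991).

\bibitem{markus} A.~S.~Markus, Introduction to the Spectral Theory of Polynomial Operator Pencils, AMS, Providence, 1988.

\bibitem{motovilov} A.~K.~Motovilov, Removal of the resolvent-like energy dependence from interactions and invariant subspaces of a total Hamiltonian, J.~Math.\ Phys.\ {\bf 36}, 6647 (1995).

\bibitem{ekstein} H.~Ekstein, Equivalent Hamiltonians in scattering theory, Phys.\ Rev.\ {\bf 117}, 1590 (1960).

\bibitem{nist} F.~W.~J.~Olver et al.\ (eds.), NIST Handbook of Mathematical Functions, Cambridge University Press, 2010, Ch.~10.

\bibitem{gs} I.~C.~Gohberg and E.~I.~Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e, Math.\ USSR Sbornik {\bf 13}, 603 (1971).

\bibitem{besse} A.~L.~Besse, Manifolds All of Whose Geodesics Are Closed, Springer, Berlin, 1978.

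\bibitem{weinstein} A.~Weinstein, Asymptotics of eigenvalue clusters for the Laplacian plus a potential, Duke Math.~J.\ {\bf 44}, 883 (1977).

\bibitem{cdv} Y.~Colin de Verdi\`ere, Sur le spectre des op\'erateurs elliptiques \`a bicaract\'eristiques toutes p\'eriodiques, Comment.\ Math.\ Helv.\ {\bf 54}, 508 (1979).

\bibitem{bgk} H.~Bart, I.~Gohberg, and M.~A.~Kaashoek, Minimal Factorization of Matrix and Operator Functions, Birkh\"auser, Basel, 1979.

\bibitem{ruschhaupt} A.~Ruschhaupt, T.~Dowdall, M.~A.~Sim\'on, and J.~G.~Muga, Asymmetric scattering by non-Hermitian potentials, arXiv:1709.07027.

\end{thebibliography}

\end{document}
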